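\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Du}{\overline{D}}
\newcommand{\Dl}{\underline{D}}

\begin{document}

\title[Growth-type invariants for measures on SFTs]{Growth-type invariants for measures on $\ZZ^d$ subshifts of finite type and analytical classes of real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study growth of the form $\exp(k^\alpha)$ for the invariant measures of $\ZZ^d$ shifts of finite type (SFTs), $d\ge2$. A set of reals containing $0$ is the set of entropy dimensions of the ergodic measures of a zero-entropy SFT if and only if it is a $\Sigma^1_1$ subset of $[0,d-1]$. Consequently the supremum of these dimensions, unlike the topological entropy dimension, can lie outside the arithmetical hierarchy. For uniquely ergodic SFTs, the possible pairs of lower and upper dimensions are exactly the pairs $0\le\alpha\le\beta\le d-1$ with $\alpha\in\Sigma_2$ and $\beta\in\Sigma_3$.
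\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite alphabet. A \emph{subshift} of $S^{\ZZ^d}$ consists of the configurations avoiding some list of finite patterns. It is a \emph{shift of finite type} (SFT) if the list can be chosen finite, and it is \emph{effective} if the list can be chosen recursively enumerable. All our subshifts are nonempty.

For $d\ge2$, the growth of the number of patterns in an SFT is described by recursion theory. Hochman and Meyerovitch \cite{HM} identified the possible entropies. Meyerovitch \cite{Mey} treated growth like $\exp(k^\alpha)$, and showed that the upper and lower exponents, or \emph{entropy dimensions}, are the numbers in $[0,d]$ of the arithmetical classes $\Pi_3$ and $\Sigma_2$ respectively. Gangloff and Sablik \cite{GS} studied these exponents for minimal SFTs, and a new route to their realization is given in \cite{CGPV}.

These results count all admissible patterns, however rare. If an SFT models a physical system, then its states are the invariant measures, and one should ask what growth a state exhibits. For entropy the variational principle answers this. For slower growth it does not: as observed in \cite[\S6.2]{Mey}, the examples constructed there have dimension zero for every invariant measure.

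Here we determine the exponents that occur for measures. In zero entropy they are at most $d-1$. Below this bound, the ergodic measures of a single SFT can realize any effectively analytic ($\Sigma^1_1$) set of exponents that contains $0$, with all the defining limits existing. Thus finitely many local rules can specify a growth exponent, the supremum over all states, that is not even hyperarithmetical. When the state is unique the exponents are arithmetical again, and we characterize them as well. The precise statement is Theorem \ref{thm:main}.

For $\ZZ$-subshifts without local rules, examples with prescribed entropy dimension are known; see \cite{FP,JLP}. Decision problems about SFTs that are complete at the first analytical level were found by Westrick \cite{Wes} and by Callard and Hellouin de Menibus \cite{CH}. Our proof uses a measure-preserving form of the simulation theorem of Hochman \cite{Hoc}, Durand, Romashchenko and Shen \cite{DRS}, and Aubrun and Sablik \cite{AS}. We prove the form we need directly.

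\section{Growth-type invariants for measures}

Let $Q_k=\{0,\dots,k-1\}^d$. The \emph{$\epsilon$-ball} around a pattern in $S^{Q_k}$ is the set of patterns differing from it in at most $\epsilon k^d$ sites. For a shift-invariant probability measure $\mu$, let $N_k(\mu,\epsilon)$ be the least number of $\epsilon$-balls whose union has measure greater than $1-\epsilon$. The upper and lower \emph{entropy dimensions} of $\mu$ are
\begin{align*}
\Du(\mu)&=\sup_{0<\epsilon<1}\ \limsup_{k\to\infty}\frac{\log(1+\log N_k(\mu,\epsilon))}{\log k},\\
\Dl(\mu)&=\sup_{0<\epsilon<1}\ \liminf_{k\to\infty}\frac{\log(1+\log N_k(\mu,\epsilon))}{\log k}.
\end{align*}
If they agree, $\mu$ has an \emph{exact} dimension. These are the slow entropies of Katok and Thouvenot for the scale $\exp(k^\alpha)$, and they are invariants of measure-theoretic isomorphism \cite{KT}; see also \cite{Fer}. The \emph{upper spectrum} of a subshift $X$ is the set of values of $\Du$ on its ergodic measures. The \emph{lower spectrum} is defined in the same way from $\Dl$.

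The first lemma collects familiar consequences of exchanging patterns with the same boundary; compare \cite{Rad,DLS} and \cite[Proposition 16]{GS}.

\begin{lem}\label{lem:area}
\begin{enumerate}
\item A measure of positive entropy has exact dimension $d$.
\item Every invariant measure $\mu$ on a zero-entropy SFT has $\Du(\mu)\le d-1$.
\item A uniquely ergodic SFT has zero entropy.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\epsilon\le1/2$, the Shannon entropy of the pattern on $Q_k$ is at least $h(\mu)k^d$ and at most
\[
\log2+\log N_k(\mu,\epsilon)+k^d\bigl(H(\epsilon)+2\epsilon\log|S|\bigr),
\]
where $H$ is the binary entropy function. Take $\epsilon$ small.

(2) Suppose the forbidden patterns have diameter at most $\rho$. The \emph{rim} of $Q_k$ is the set of its sites within distance $\rho$ of its complement. In a point of the SFT, the patterns on any family of disjoint translates of $Q_k$ may be replaced by admissible patterns with the same rims.

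Let $u\ne u'$ be admissible patterns with the same rim. For every $n$, some point shows $u$ on at least $\mu[u]n^d$ of the cubes $Q_k+kv$, $v\in Q_n$. Independent replacements show that the entropy is at least $\mu[u]k^{-d}\log2$. So in zero entropy a pattern of positive measure is determined by its rim, and there are at most $\exp(Ck^{d-1})$ such patterns.

(3) In any point, replace the pattern on each cube $Q_k+kv$ by the lexicographically first admissible pattern with the same rim. The orbit closure of the result has entropy at most $C/k$, and it carries the unique invariant measure. Let $k\to\infty$ and apply the variational principle.
\end{proof}

The next lemma lets us raise the rank of the acting group without changing dimensions. From now on $d\ge2$ and $r=d-1$. Fix distinct primes $p_1,\dots,p_r\ge5$ and put $p_d=3$. Let $K=\prod_{i=1}^d\ZZ_{p_i}$ be the product of the rings of $p_i$-adic integers, with Haar measure $\lambda$. Define
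\[
\pi:\ZZ^d\to\ZZ^r,\qquad \pi(v)=(v_1+v_d,\dots,v_r+v_d).
\]
The kernel of $\pi$ is generated by $\kappa=(-1,\dots,-1,1)$. If $Y$ is a $\ZZ^r$-subshift with shift action $\sigma$, let $v\in\ZZ^d$ act on $Y\times K$ by $(y,\xi)\mapsto(\sigma^{\pi(v)}y,\xi-v)$.

\begin{lem}\label{lem:product}
\begin{enumerate}
\item The invariant measures on $Y\times K$ are exactly the products $\nu\times\lambda$ with $\nu$ invariant on $Y$.
\item Let $(y,\xi)\mapsto x$ be a measurable equivariant map into a $\ZZ^d$-subshift, such that $y\circ\pi$ is one of the layers of $x$. Then the image $\mu$ of $\nu\times\lambda$ satisfies $\Du(\mu)=\Du(\nu)$ and $\Dl(\mu)=\Dl(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vector $\kappa$ acts trivially on $Y$, and by the Chinese remainder theorem it generates a dense subgroup of $K$. Hence for continuous $f,g$ the averages of $f(y)g(\xi)$ along $\kappa$ converge uniformly to $f(y)\int g\,d\lambda$.

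(2) Take a cover realizing $N_k(\mu,\epsilon)$. The expected proportion of sites where $x|_{Q_k}$ differs from the nearest centre is at most $2\epsilon$. The same then holds on some slice $v_d=t$ of $Q_k$, and there $y\circ\pi$ has the law of a $k$-block of $\nu$. Markov's inequality gives $N_k(\nu,2\sqrt\epsilon)\le N_k(\mu,\epsilon)$.

Conversely, fix $\epsilon$. For some $R$, the symbol $x_0$ agrees, off a set of measure $\epsilon^2/4$, with a function of $y|_{[-R,R]^r}$ and of the residues $\xi_i\bmod p_i^R$. Off a set of measure $\epsilon/2$, the translates of this function reproduce $x$ on all but a proportion $\epsilon/2$ of $Q_k$. For large $k$ they involve $y$ only on a cube of side $3k$, and each symbol of $y$ affects at most $(2R+1)^rk$ of them. So there are $C$ and $\epsilon'>0$ with $N_k(\mu,\epsilon)\le CN_{k'}(\nu,\epsilon')$ for all large $k$ and all $3k\le k'\le4k$.
\end{proof}

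\section{Constructions of subshifts}

We describe the two families from which the main construction is built.

\subsection{SFTs that compare two adic structures}\label{sec:rulers}

Let $B\ge3$, and let $\xi\notin\ZZ$ be a $B$-adic integer. The \emph{level} of $i\in\ZZ$ is the largest $n$ with $i\equiv\xi\pmod{B^n}$. Its \emph{digit} is $(i-\xi)/B^n\bmod B$, an element of $\{1,\dots,B-1\}$. We call the sequence of digits the \emph{ruler} with base $B$ and phase $\xi$.

A sequence indexed by an arithmetic progression is a \emph{comb} if there is a subprogression of index $B$, the \emph{holes}, such that between consecutive holes the sequence reads $1,\dots,B-1$. Since $B\ge3$, two combs with different holes disagree on a whole residue class. So a comb determines its holes, and rulers with different phases disagree in infinitely many places.

For bases $B,C\ge3$ we define a $\ZZ^2$-SFT $F_{B,C}$, of the kind introduced by Robinson \cite{Rob} and Mozes \cite{Moz}. Each column carries a digit in $\{1,\dots,B-1\}$ and a residue modulo $B$. The residue increases by one from each column to the next. If it is nonzero, it must equal the digit, and the column is called \emph{basic}. Rows are labelled in the same way, with base $C$. Each site also carries a symbol $e\in\{-2,\dots,2\}$, subject to these rules.
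\begin{enumerate}
\item[(R1)] We have $e\ge0$ on basic rows and $e\le0$ on basic columns.
\item[(R2)] For each $c\in\{-1,0,1\}$, a counter modulo $B$ runs along every row. It is unchanged at sites with $e<c$ and increases by one at the other sites. Its new value must be the digit of the column if $e=c$, and $0$ if $e>c$. As the only exception, on basic rows the counter for $c=-1$ is identically zero.
\item[(R3)] The same holds with rows and columns exchanged, with $C$ in place of $B$ and $-e$ in place of $e$.
\end{enumerate}

\begin{prop}\label{prop:rulers}
The column digits and row digits of a point of $F_{B,C}$ determine phases $\xi$ and $\eta$, continuously and equivariantly. Outside at most one column and one row, the digits are those of the corresponding rulers. If $\xi,\eta\notin\ZZ$, there is exactly one point with these phases. In it, $e(i,j)$ is the level of $i$ minus the level of $j$, truncated to $[-2,2]$.
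\end{prop}

\begin{proof}
Put $I_0=J_0=\ZZ$, and let $I_1$ and $J_1$ be the sets of non-basic columns and rows. We construct progressions $I_n,J_n$ and prove the following statement $P(n)$, together with its transpose:
\begin{quote}
The column digits on $I_n$ form a comb with holes $I_{n+1}$. On each row in $J_n\setminus J_{n+1}$, we have $e\ge0$ exactly on $I_n$.
\end{quote}
Rule (R1) gives $P(0)$. Assume $P(0),\dots,P(n)$, and take a row in $J_n\setminus J_{n+1}$. The counter for $c=0$ and the uniqueness of holes show that $e\ge1$ exactly on $I_{n+1}$. The counter for $c=1$ then shows that the digits on $I_{n+1}$ form a comb. Call its holes $I_{n+2}$. On this row, therefore,
\begin{equation}\label{eq:row}
e=0\text{ on }I_n\setminus I_{n+1},\qquad e=1\text{ on }I_{n+1}\setminus I_{n+2},\qquad e=2\text{ on }I_{n+2}.
\end{equation}
The transposed argument defines $J_{n+2}$.

Now take a row in $J_{n+1}\setminus J_{n+2}$. It is not basic. By the transposes of \eqref{eq:row} for $0,\dots,n$, it has $e=-2$ outside $I_n$ and $e=-1$ on $I_n\setminus I_{n+1}$. The two neighbours in $I_n$ of any $i\in I_{n+1}$ have digits $B-1$ and $1$. The counter for $c=-1$ must pass through $0$ between them, and it can do so only at $i$. Hence $e\ge0$ at $i$, which proves $P(n+1)$.

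Define the phases by $I_n=\{i\equiv\xi\bmod B^n\}$ and $J_n=\{j\equiv\eta\bmod C^n\}$. If they are not integers, every row and column has a finite level. Then \eqref{eq:row} and its transpose determine $e$, and $e$ determines the counters. Conversely, the configuration in the statement satisfies all the rules.
\end{proof}

\subsection{Subshifts whose dimension can be hidden}\label{sec:affine}

We next define binary $\ZZ^r$-subshifts $Y_{a,z}$, not of finite type. The parameters are a bit sequence $z=(z_j)_{j\ge1}$ and a bit array $a=(a_{ij})_{0\le i<j}$, where $a_{ij}=0$ whenever $j$ is a perfect square. The array prescribes how many blocks there are. The sequence decides whether these blocks appear together in the same configurations. Put
\[
s_i(n)=\sum_{i<j<n}a_{ij},\qquad s_I^*(n)=\max_{i\le I}s_i(n).
\]

Let $u_j=2^{\lfloor j/r\rfloor}\mathbf e_{1+(j\bmod r)}$ for $j\ge0$, where $\mathbf e_1,\dots,\mathbf e_r$ is the standard basis. The sums $\sum_{j<n}c_ju_j$ with $c_j\in\{0,1\}$ form a box $T_n$ with $2^n$ sites. Thus $T_{n+1}$ consists of two copies of $T_n$, its \emph{halves}, and $T_{rm}$ is a cube of side $2^m$. The box $T_n$ tiles $\ZZ^r$ along the lattice $\Lambda_n$ generated by the $u_j$ with $j\ge n$. The \emph{type} of a nonzero site is the least $i$ with $c_i=1$.

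Call a set $J\subset\{i+1,i+2,\dots\}$ \emph{$i$-admissible} if $a_{ij}=1$ and $j'\le j^2$ for all $j,j'\in J$. Let $V_n$ be the space of functions $T_n\to\FF_2$ whose restriction to the sites of each type $i<n$ is a sum of monomials $\prod_{j\in J}c_j$ with $J$ $i$-admissible. The empty monomial is allowed, and the value at the origin is arbitrary. Subsets of admissible sets are admissible, and we have the following properties.
\begin{enumerate}
\item[(V1)] Both halves of an element of $V_{n+1}$ lie in $V_n$.
\item[(V2)] For $m\le n$, the periodic repetition of an element of $V_m$ lies in $V_n$.
\item[(V3)] If $n$ is a square, the two halves of an element of $V_{n+1}$ agree except possibly at their origins.
\end{enumerate}

Fix a computable list $(m_l,\gamma_l)_{l\ge1}$, with $m_l\le l$, in which every pair $(m,\gamma)$ with $\gamma:T_m\to\FF_2$ occurs infinitely often. Define $g_n\in V_n$ as follows. If $n=j^2$ with $z_j=1$, put $l=z_1+\dots+z_j$; if moreover $\gamma_l\in V_{m_l}$, let $g_n$ be the repetition of $\gamma_l$. In all other cases let $g_n=0$. Set
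\[
\theta_0=0,\qquad\theta_{n+1}=(\theta_n,\theta_n+g_n),\qquad W_n=V_n+\theta_n.
\]
By (V1), both halves of a word of $W_{n+1}$ lie in $W_n$.

Let $\widehat Y$ be the space of pairs $(y,(\tau_n))$, where $\tau_n$ is a translate of the $\Lambda_n$-tiling, $\tau_n$ refines $\tau_{n+1}$, and $y$ shows a word of $W_n$ on each tile of $\tau_n$. It is compact, nonempty and shift-invariant. Let $Y_{a,z}$ be its projection to the first coordinate.

\begin{prop}\label{prop:affine}
\begin{enumerate}
\item If $z$ has infinitely many ones, then $Y_{a,z}$ has a unique invariant measure $\nu$, and
\[
\Du(\nu)=r\sup_I\limsup_n\frac{s_I^*(n)}n,\qquad
\Dl(\nu)=r\sup_I\liminf_n\frac{s_I^*(n)}n.
\]
\item If $z$ has finitely many ones, every ergodic measure on $Y_{a,z}$ has dimension $0$.
\item If $P$ is a nonempty effectively closed set of sequences and $z\mapsto a(z)$ is computable, then $\bigcup_{z\in P}Y_{a(z),z}$ is an effective subshift.
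\end{enumerate}
\end{prop}

\begin{proof}
(1) \emph{Unique ergodicity.} Fix $m$. For $w\in W_N$, $N\ge m$, let $f_w$ be the distribution on $W_m$ of the aligned $T_m$-blocks of $w$. Let $\gamma\in V_m$. For infinitely many squares $n$, the function $g_n$ is the repetition of $\gamma$. For such $n$, property (V3) gives
\[
|f_w(b)-f_w(b+\gamma)|\le2^{m-n}\qquad(b\in W_m)
\]
for all $w\in W_{n+1}$. By averaging, this holds for all $w\in W_N$ with $N>n$. So $f_w$ tends to the uniform distribution as $N\to\infty$, uniformly in $w$.

Any invariant measure on $Y_{a,z}$ lifts to an invariant measure on $\widehat Y$. Conditionally on $\tau_m$, the law of the word on any specified tile of $\tau_m$ is, by invariance, an average of distributions $f_w$ with $w\in W_N$. This holds for every $N$, so the law is uniform on $W_m$. A fixed cube lies in a single tile of $\tau_m$ with probability tending to $1$. Hence the measure is unique.

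For the dimensions, let $2^{m+1}\le k<2^{m+2}$ and $n=rm$.

\emph{Lower bound.} Fix $i<n$, and let $J$ be the set of $j>i$ with $\sqrt n\le j<n$ and $a_{ij}=1$. Then $s=|J|\ge s_i(n)-\sqrt n$, and $J$ is $i$-admissible. The coordinates $(c_j)_{j\in J}$ split the sites of type $i$ in $T_n$ into $2^s$ classes of size $2^{n-i-1-s}$. The indicator of each class belongs to $V_n$.

Condition on $\tau_n$ and choose one of its tiles inside the $k$-cube. Condition further on the word of this tile modulo the span of those indicators. What remains is one independent fair bit for each class. Two patterns in the same $\epsilon$-ball differ in at most $2\epsilon4^r2^n$ sites. If $\epsilon\le2^{-2r-i-4}$, they therefore differ in at most a quarter of these bits. By Hoeffding's inequality every $\epsilon$-ball has measure at most $\exp(-2^s/8)$. Thus
\[
\log N_k(\nu,\epsilon)\ge2^{s_i(n)-\sqrt n-3}+\log(1-\epsilon).
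\]

\emph{Upper bound.} Given $\epsilon$, choose $I$ with $4^r2^{-I-1}\le\epsilon$, and put $n'=n+2r$. The $k$-cube meets at most $2^r$ tiles of $\tau_{n'}$. For large $k$, all but at most $\epsilon k^r$ sites of these tiles have type at most $I$. Specifying $\tau_{n'}$ and the symbols at the sites of type at most $I$ gives
\[
\log_2N_k(\nu,\epsilon)\le n'+2^r(I+1)2^{s_I^*(n')}.
\]
Since $\log_2k=n/r+O(1)$ and $s_I^*(n')=s_I^*(n)+O(1)$, the formulas follow.

(2) For large $m$ and all $n\ge m$, the word $\theta_n$ is the repetition of $\theta_m$. An aligned $T_m$-block of an element of $V_n$ is obtained by fixing $c_m,\dots,c_{n-1}$. An admissible monomial involving an index below $m$ involves no index above $m^2$. Every other monomial is constant on the block. So the block is determined by $c_m,\dots,c_{m^2}$, one bit for each type $i<m$, and one bit for its origin.

It follows that a word of $W_n$ has only $2^{O(m^2)}$ different aligned $T_m$-blocks, whatever $n$ is. Any finite region meets at most $2^r$ tiles of $\tau_n$ when $n$ is large. Hence each single point of $Y_{a,z}$ has $\exp(O(\log^2k))$ patterns on $k$-cubes. An ergodic measure is carried by the orbit closure of one point, so its dimension is $0$.

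(3) By compactness, $y\in Y_{a,z}$ if and only if, for all $n$ and $k$, the pattern $y|_{[-k,k]^r}$ occurs in a $\Lambda_n$-concatenation of words of $W_n$. Each of these conditions is decidable from finitely many bits of $a$, $z$ and $y$. So $\{(z,y):z\in P,\ y\in Y_{a(z),z}\}$ is effectively closed, and by compactness so is its projection.
\end{proof}

\section{Arithmetical and analytical classes of real numbers}

Following Zheng and Weihrauch \cite{ZW}, a real number belongs to $\Sigma_2$ if it equals $\sup_i\inf_jf(i,j)$, and to $\Sigma_3$ if it equals $\sup_i\inf_j\sup_lf(i,j,l)$, for a computable rational-valued function $f$. For numbers in $[0,1]$ we may truncate $f$ to $[0,1]$.

A set of reals is $\Sigma^1_1$ if it is defined by one existential quantifier over $\NN^\NN$ followed by an arithmetical condition, with no real parameters. We call $\alpha$ a \emph{$\Sigma^1_1$ number} if $\{q\in\QQ:q<\alpha\}$ is $\Sigma^1_1$. For example, if $E$ is a $\Sigma^1_1$-complete set of positive integers, then $\sum_{n\in E}4^{-n}$ is a $\Sigma^1_1$ number. It computes $E$, so it is not hyperarithmetical.

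By Kleene's normal form \cite{Mos}, the binary expansions of the elements of a $\Sigma^1_1$ set $A\subset[0,1]$ form the projection of the set of branches of a computable tree. Hence there are a nonempty computable tree $\mathcal T\subset\NN^{<\NN}$ and a computable map $q:\NN^{<\NN}\to\QQ\cap[0,1]$ such that $q$ converges along every infinite branch of $\mathcal T$, and the limits form $A$.

We now express these classes through the parameters of Section \ref{sec:affine}.

\begin{lem}\label{lem:reals}
\begin{enumerate}
\item Let $A\subset[0,1]$ be $\Sigma^1_1$. There are an effectively closed set $P$ containing the zero sequence and a computable map $z\mapsto a(z)$ with the following property. For each $z\in P$ with infinitely many ones, all the ratios $s_i(n)/n$ converge to a common limit, and these limits form $A$.
\item Let $0\le\alpha\le\beta\le1$, with $\alpha\in\Sigma_2$ and $\beta\in\Sigma_3$. There is a computable array $a$ with
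\[
\sup_I\liminf_n s_I^*(n)/n=\alpha,\qquad\sup_I\limsup_n s_I^*(n)/n=\beta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Given rationals $t_{ij}\in[0,1]$, put $a_{in}=\lfloor(n+1)t_{ij}\rfloor-\lfloor nt_{ij}\rfloor$ for $j!\le n<(j+1)!$, except that $a_{in}=0$ when $n$ is a square. For each fixed $i$,
\begin{equation}\label{eq:density}
\frac{s_i(n)}n=\frac{j!}n\,t_{i,j-1}+\Bigl(1-\frac{j!}n\Bigr)t_{ij}+o(1)\qquad(j!\le n\le(j+1)!).
\end{equation}

(1) Write $z_1\cdots z_j=0^{n_1}1\cdots0^{n_l}10^{n}$, where $l$ may be $0$, and let $b_j(z)=(n_1,\dots,n_l)$. Let $P$ be the set of $z$ with $b_j(z)\in\mathcal T$ for all $j$, and put $t_{ij}=q(b_j(z))$. The elements of $P$ with infinitely many ones correspond to the infinite branches of $\mathcal T$. Now apply \eqref{eq:density}.

(2) Write $\alpha=\sup_i\alpha_i$ with $\alpha_i=\inf_jf(i,j)$. Put $t_{2i,j}=\min_{j'\le j}f(i,j')$, so that $s_{2i}(n)/n\to\alpha_i$.

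Write $\beta=\sup_i\beta_i$ with $\beta_i=\inf_j\sup_lf'(i,j,l)$. Uniformly in $i$, enumerate without repetition the pairs $(m,c)$ such that $m\ge1$, $c\in\{0,\frac1m,\dots,1\}$, and
\[
c=0\quad\text{or}\quad c<\min_{j\le m}\sup_lf'(i,j,l).
\]
Let $c_{ij}$ be the second entry of the $j$-th pair. Each $m$ occurs a finite and positive number of times, so $\limsup_jc_{ij}=\beta_i$. Put $t_{2i+1,2j}=c_{ij}$ and $t_{2i+1,2j-1}=0$.

By \eqref{eq:density}, $\limsup_ns_{2i+1}(n)/n=\beta_i$. Along the sequence $n=(2j)!$, which does not depend on $i$, all these ratios tend to $0$. So the first supremum in the statement is $\alpha$, and the second is $\max(\alpha,\beta)=\beta$.
\end{proof}

\section{A characterization of the entropy dimensions of measures on SFTs}

\subsection{Statement of the main theorem}

\begin{thm}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item For a set $A$ of reals containing $0$, the following are equivalent:
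\begin{enumerate}
\item $A$ is a $\Sigma^1_1$ subset of $[0,d-1]$;
\item $A$ is the upper or the lower spectrum of a zero-entropy $\ZZ^d$-SFT;
\item there is a zero-entropy $\ZZ^d$-SFT all of whose ergodic measures have exact dimensions, and these dimensions form $A$.
\end{enumerate}
\item As $X$ ranges over the $\ZZ^d$-SFTs, the supremum of the upper spectrum of $X$ ranges exactly over $d$ and the $\Sigma^1_1$ numbers in $[0,d-1]$. The same holds for the lower spectrum.
\item There is a uniquely ergodic $\ZZ^d$-SFT whose measure $\mu$ has $\Dl(\mu)=\alpha$ and $\Du(\mu)=\beta$ if and only if
\[
0\le\alpha\le\beta\le d-1,\qquad\alpha\in\Sigma_2,\qquad\beta\in\Sigma_3.
\]
In particular, the exact dimensions of uniquely ergodic $\ZZ^d$-SFTs form the set $[0,d-1]\cap\Sigma_2$.
\end{enumerate}
\end{thm}

We first prove that the conditions are necessary, and then construct the SFTs.

\subsection{Necessity of the restrictions}

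The bound $d-1$, and the value $d$ in positive entropy, come from Lemma \ref{lem:area} and the variational principle.

Code a measure by its values on cylinders. Being an invariant measure on a given SFT is an effectively closed condition. Ergodicity is an arithmetical condition, since it says that the averaged correlations of each pair of cylinders converge to the product of their measures. The relation $N_k(\mu,1/i)\le n$ is also arithmetical, and hence so are $\Du(\mu)=t$ and $\Dl(\mu)=t$. Quantifying over $\mu$ shows that both spectra are $\Sigma^1_1$ sets. Their suprema are therefore $\Sigma^1_1$ numbers.

If the invariant measure $\mu$ is unique, it is the only point of an effectively closed subset of the Hilbert cube, so it is computable. Given $k$ and $\epsilon=2^{-i}$, $i\ge2$, compute a rational probability vector on $S^{Q_k}$ that is within $\epsilon/2$ of $\mu$ on every set. Its covering number $n(k,i)$ with parameter $\epsilon$ is computable, and
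\[
N_k(\mu,2\epsilon)\le n(k,i)\le N_k(\mu,\epsilon/2).
\]
Let $f(k,i)$ be a computable rational within $1/k$ of $\log(1+\log n(k,i))/\log k$. Then
\[
\Dl(\mu)=\sup_{i,j}\inf_{k\ge j}f(k,i)\in\Sigma_2,\qquad
\Du(\mu)=\sup_i\inf_j\sup_{k\ge j}f(k,i)\in\Sigma_3.
\]

\subsection{Simulation without additional growth: outline}

Let $K_0\subset K$ be the set of $\xi$ with no coordinate in $\ZZ$. It has full Haar measure.

\begin{prop}\label{prop:sim}
Let $Y\subset S^{\ZZ^r}$ be an effective subshift. There are a $\ZZ^d$-SFT $X$ and a continuous equivariant map $\Phi:X\to S^{\ZZ^r}\times K$, $x\mapsto(y,\xi)$, such that $y\circ\pi$ is a layer of $x$, and $\Phi$ maps $\{x\in X:\xi\in K_0\}$ bijectively onto $Y\times K_0$.
\end{prop}

The simulation theorems of \cite{Hoc,DRS,AS} produce a factor map onto a copy of $Y$. That is not enough here, because the computation layers could add growth of their own. A version preserving minimality is proved in \cite{DR}.

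Our SFT contains an infinite sequence of disjoint grids, each carrying its own Turing machines. The configuration $y$ is written along the direction $\kappa$, so it drifts past the machines as time advances. The spacings of a grid along the different axes are coprime, and so every symbol of $y$ passes through a point of every grid. The machines can therefore read $y$ directly, and no information has to pass between grids. Coprime periods serve a related purpose in \cite{GS}.

\subsection{Sparse grids and the machines on them}

\begin{proof}[Proof of Proposition \ref{prop:sim}]
\emph{The frame.} On each axis $i$ put a \emph{fine} ruler with base $p_i$. Add a \emph{coarse} ruler with base $p_i^2$ on each axis $i\le r$. On axis $d$ add two coarse rulers with bases $9$ and $3^b$, where $3^{b-2}>p_1\cdots p_r$. The labels of a ruler on axis $i$ are constant on the hyperplanes $v_i=\mathrm{const}$.

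For each pair of rulers on different axes, impose the SFT of Proposition \ref{prop:rulers}, constant in the remaining directions. Also require each fine digit to be the last nonzero base-$p_i$ digit of the coarse digits at the same place. Rulers with different phases disagree infinitely often, so all rulers on axis $i$ then have the same phase $\xi_i\in\ZZ_{p_i}$. This defines an SFT with a continuous equivariant map to $K$ and exactly one point over each $\xi\in K_0$.

Add a layer over $S$ that is constant along $\kappa$. It equals $y\circ\pi$ for a unique $y\in S^{\ZZ^r}$. This defines $\Phi$. The remaining rules are local and are imposed everywhere, but we need to analyse them only for $\xi\in K_0$.

\emph{The grids.} For $m\ge1$, let $\Gamma_m$ be the set of sites all of whose coordinates have level $m-1$ and digit $1$ in the fine rulers. It is a coset of $\bigoplus_ip_i^m\ZZ$. The digits and the comparison symbols show which sites lie in $\bigcup_m\Gamma_m$, and which sites lie on axis-parallel lines through this set. Call these lines \emph{wires}. Each wire meets exactly one grid. By passing symbols unchanged along the wires between consecutive grid points, we can impose any fixed nearest-neighbour rules on each $\Gamma_m\cong\ZZ^d$ separately. Off the wires these layers are blank.

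On a wire of $\Gamma_m$ in direction $i$, the comparison symbols also identify the sites where a coarse ruler on axis $i$ has level $m-1$ and digit $1$. Pass a mark from each such site to the next grid point. Regard axis $d$ as time and the other axes as an $r$-dimensional tape. In the units of $\Gamma_m$ we obtain:
\begin{itemize}
\item \emph{walls}, every $p_i^m$ cells in each tape direction $i$;
\item \emph{ticks}, every $3^m$ time steps;
\item \emph{restarts}, every $3^{(b-1)m}$ time steps.
\end{itemize}

At a restart the tape is erased, and a head in its initial state is placed at each cell lying on $r$ walls. Between restarts the heads follow one deterministic Turing machine. Besides its tape symbol, a head sees the marks and the symbol of $y\circ\pi$ at its current site. We forbid collisions of heads and one \emph{rejecting} state. The grids with $m<m_0$ are left blank, where $m_0$ is large enough for the estimates below. This is a local rule, because $\xi_1\bmod p_1^{m_0}$ is a continuous function of the frame.

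Every time step has a last restart at or before it. Hence $(y,\xi)$ determines all the layers, and $\Phi$ is injective over $K_0$. It remains to choose the machine so that a violation occurs exactly when $y\notin Y$.

\emph{The machine.} Each machine keeps its data in a segment of polynomially many (in $m$) cells, one of which is its \emph{position}. It can move the segment by one cell in any direction, erasing behind it, in polynomially many steps. It keeps a count of the ticks, numbering them from $0$ at each restart. Since ticks are $3^m$ steps apart, each is recorded before the next arrives.

Let $o\in\Gamma_m$ be the site of its starting cell at tick $0$. If at tick $t$ its head is displaced from the starting cell by $w\in\ZZ^r$, then it sees the symbol of $y$ at
\begin{equation}\label{eq:read}
\pi(o)+\bigl(p_i^mw_i+9^mt\bigr)_{i\le r}.
\end{equation}
The machine does the following.
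\begin{enumerate}
\item It walks to the next wall in direction $1$ and back. By counting the cells it learns $m$. It computes $M=(p_1\cdots p_r)^m$.
\item It lists the points $v^1,\dots,v^{m^r}$ of $\{0,\dots,m-1\}^r$. For each $l$ in turn it computes the integer $t_l\in[2lM,(2l+1)M)$ such that $9^mt_l\equiv v^l_i\pmod{p_i^m}$ for all $i$. It moves to the position $w^l$ given by
\[
w^l_i=(v^l_i-9^mt_l)/p_i^m,
\]
and records the symbol seen there at tick $t_l$. By \eqref{eq:read}, this is the symbol of $y$ at $\pi(o)+v^l$.
\item It runs the enumeration of the forbidden patterns of $Y$ for $m$ steps. It rejects if one of them occurs in the recorded cube. Otherwise it waits.
\end{enumerate}

We check that there is enough time. Put $t_0=0$ and $w^0=0$. Then $M<t_l-t_{l-1}<3M$, and the distance from $w^{l-1}$ to $w^l$ is at most $r(m+3M9^m)/5^m$. Step (1) takes $2p_1^m\le2M$ moves. All the numbers involved have $O(m)$ bits. So reaching $w^l$, including the arithmetic and the counting of ticks, takes at most $M(9/5)^m\operatorname{poly}(m)$ steps, while at least $(M-1)3^m$ steps are available. Step (3) takes polynomial time. The run therefore ends before tick $(2m^r+2)M$. For large $m$ this precedes the next restart, by the choice of $b$.

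We arrange that the movements in steps (1) and (2) do not depend on the recorded symbols. Then all the machines of one grid follow translates of the same trajectory. Their positions stay at least $5^m$ cells apart, so they never interfere with each other.

If $y\in Y$, no machine rejects, and $(y,\xi)$ has a preimage. For the converse, note that the sites $o$ belonging to $\Gamma_m$ form a coset of
\[
p_1^{2m}\ZZ\oplus\dots\oplus p_r^{2m}\ZZ\oplus3^{bm}\ZZ.
\]
By the Chinese remainder theorem, $\pi$ maps this coset onto $\ZZ^r$. So every $m$-cube of $y$ is recorded by some machine. If $y\notin Y$, some machine rejects once $m$ is large.
\end{proof}

\subsection{Completing the proof}

Let $Y$ be effective and let $X$ be given by Proposition \ref{prop:sim}. Every invariant measure on $X$ projects to $\lambda$ on $K$, so it is carried by $\{\xi\in K_0\}$. On this set $\Phi$ is a Borel isomorphism onto $Y\times K_0$. By Lemma \ref{lem:product}, there is thus an affine bijection between the invariant measures of $X$ and those of $Y$ which preserves $\Du$ and $\Dl$. Being affine, it also preserves ergodicity. So it suffices to find effective $\ZZ^r$-subshifts with the required measures.

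For part (1), let $A\subset[0,r]$ be $\Sigma^1_1$ with $0\in A$. Apply Lemma \ref{lem:reals}(1) to $A/r$, and put $Y=\bigcup_{z\in P}Y_{a(z),z}$. This is effective by Proposition \ref{prop:affine}(3). Each ergodic measure on $Y$ is carried by the orbit closure of a point, hence by a single $Y_{a(z),z}$. By Proposition \ref{prop:affine}, the sequences $z$ with infinitely many ones contribute exactly the elements of $A$, as exact dimensions. The other sequences contribute only $0$. The resulting SFT has zero entropy, by Lemma \ref{lem:area}(1) and the variational principle. Thus (a) implies (c). Clearly (c) implies (b), and we have seen that (b) implies (a).

For part (2), a full shift on two symbols gives $d$. If $\alpha\in[0,r]$ is a $\Sigma^1_1$ number, apply part (1) to $A=\{0\}\cup(\QQ\cap[0,\alpha))$.

For part (3), apply Lemma \ref{lem:reals}(2) to $\alpha/r$ and $\beta/r$, and take $Y=Y_{a,z}$ with $z=111\cdots$. By Proposition \ref{prop:affine}, this subshift is effective and uniquely ergodic, with lower dimension $\alpha$ and upper dimension $\beta$. This proves Theorem \ref{thm:main}. \qed

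\section{Further remarks}

\subsection{Sofic shifts}

Theorem \ref{thm:main} holds unchanged for sofic shifts, that is, images of SFTs under symbol-to-symbol maps. Sofic shifts are effective, so only Lemma \ref{lem:area} needs comment. Lift an invariant measure to the SFT cover. If the image has zero entropy, the replacement argument shows that the rim of a pattern of positive measure determines the image of that pattern. This gives the bound $d-1$. The cover also has invariant measures of arbitrarily small entropy, so a uniquely ergodic image has zero entropy.

\subsection{Comparison with the topological dimensions}

The topological upper dimension of an SFT lies in $\Pi_3$ \cite{Mey}. For the measure of a uniquely ergodic SFT the class is $\Sigma_3$. The marginals of such a measure are computable, which removes the innermost quantifier, while the supremum over $\epsilon$ adds an outermost one.

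For exact topological dimensions, the arXiv version of \cite{Mey} states the class $\Delta_2$, on the ground that a limit $\lim_k\inf_jf(k,j)$ with $f$ computable belongs to $\Delta_2$. That step yields only $\Sigma_2$, because
\[
\sup_i\inf_jf(i,j)=\lim_k\,\inf_j\,\max_{i\le k}\,\min_{j'\le j}f(i,j').
\]
So the appearance of $\Sigma_2$ for exact dimensions in Theorem \ref{thm:main}(3) should not be read as a difference between the two settings. Our proofs do not use the results of \cite{Mey}.

\subsection{What remains open}

We have not characterized the spectra that omit $0$. Any zero-entropy SFT is brought under Theorem \ref{thm:main}(1) by adjoining a fixed point, but this hides the question of how simple its simplest measure must be. We have also not controlled the points over $K\setminus K_0$. They carry no invariant measure, but they may prevent minimality, and we do not know which pairs in Theorem \ref{thm:main}(3) occur for minimal SFTs. Finally, we have not determined the joint range of the topological and measure-theoretic dimensions.

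\end{document}
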